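# A one-step contraction proof of local well-posedness for the viscous vacuum free boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui, Wang and Wang proved local well-posedness, without compatibility conditions, for the three-dimensional compressible Navier–Stokes equations with a physical vacuum boundary. We give a short proof based on one linear equation with time-independent coefficients and one contraction in the full solution norm. No nonlinear energy estimate is needed. We also show that the printed statement needs two corrections, and we determine exactly when its conclusion holds at the rigid bottom.

## 1. Introduction

### The problem

Let $\Omega=\mathbb T^2\times(0,1)$, with bottom $\Gamma_0=\{x_3=0\}$ and top $\Gamma_1=\{x_3=1\}$. Let $\mu>0$ and $\lambda+\frac23\mu\ge0$. For $3\times3$ matrices $L,F$ with $\det F>0$, put $\operatorname{cof}F=(\det F)F^{-T}$ and
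$$\mathbb S(L)=\mu(L+L^T)+\lambda(\operatorname{tr}L)I,\qquad \mathbf B(F)L=\mathbb S(LF^{-1})\operatorname{cof}F,\qquad \mathbf P(F)=-\frac{\operatorname{cof}F}{(\det F)^2}.$$
Let $x+\xi$ be the flow map, $F=I+\nabla\xi$, and $\rho(x)$ the reference density. By the Piola identity, the Lagrangian system of [GWW] is
$$\xi_t=v,\qquad \rho v_t=\operatorname{div}\Sigma,\qquad \Sigma=\mathbf B(F)\nabla v+\rho^2\mathbf P(F),\qquad v|_{\Gamma_0}=0,\qquad \Sigma e_3|_{\Gamma_1}=0. \tag{1}$$

Put $\varphi=x_3(1-x_3)$, $Z=(\partial_1,\partial_2,\varphi\partial_3)$ and $\nabla_h=(\partial_1,\partial_2)$. Let $d$ be either $1-x_3$ or $\varphi$, and assume
$$\rho\simeq d,\qquad |\nabla\rho|\le C,\qquad |Z^\alpha\rho|\le C_\alpha\rho\quad\text{for all }\alpha. \tag{2}$$
With $\|\cdot\|$ the norm of $L^2(\Omega)$, define the spaces $X^k$, $X^k_{1/2}$, $\mathcal F_\kappa$ by the norms
$$\|f\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|^2,\qquad \|f\|_{X^k_{1/2}}^2=\sum_{|\alpha|\le k}\|\rho^{1/2}Z^\alpha f\|^2,$$
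$$\|\xi\|_{\mathcal F_\kappa}=\|\xi\|_N+\|\nabla\xi\|_N+\|\rho^{-1/2+\kappa}\Delta\xi\|.$$
Let $H=L^2(\Omega,\rho\,dx)^3$ and $V=\{u\in H^1(\Omega)^3:u|_{\Gamma_0}=0\}$. We abbreviate $L^2(0,T;X)$ and $C([0,T];X)$ to $L^2_TX$ and $C_TX$.

A *weak solution* has $v\in L^2_TV$, $\xi=\xi_0+\int_0^tv$, $\det F>0$, $\Sigma\in L^2_TL^2$, and
$$\int_\Omega\rho\,(v(t)-v_0)\cdot\phi+\int_0^t\!\!\int_\Omega\Sigma:\nabla\phi=0\qquad(\phi\in V,\ \text{a.e. }t). \tag{3}$$

**Theorem.** *Assume (2), and let $N\ge9$ and $0<\kappa\le\frac12$. Let $v_0\in X^N_{1/2}\cap V$ and $\xi_0\in\mathcal F_\kappa$, with $0<2\sigma_0\le\det(I+\nabla\xi_0)\le3\sigma_0$. Then there is $T>0$ such that:*

1. *System (1) has a strong solution $(v,\xi)\in C_T(X^N_{1/2}\cap H^1)\times C_T\mathcal F_\kappa$ with these data. It satisfies $\sigma_0\le\det F\le4\sigma_0$ and, with $C$ depending on the data,*
$$\sup_{[0,T]}\Big(\|v\|^2_{X^N_{1/2}}+\|v\|_{H^1}^2+\|\xi\|^2_{\mathcal F_\kappa}\Big)+\int_0^T\Big(\|\nabla v\|_N^2+\|\rho^{1/2}v_t\|^2+t\|\nabla v_t\|^2\Big)dt\le C.$$
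2. *The same $T$ and $C$ serve for all nearby data, and the solution depends continuously on the data in all these norms.*
3. *The solution is unique among weak solutions with $\nabla\xi\in C_TL^\infty$. This class includes all solutions with $v\in C_TH^1$ and $\xi\in C_T\mathcal F_\kappa$.*

### Relation to the printed statement

Theorem 1.1 of [GWW] is the case $N=12$, $\kappa<\frac1{16}$. The condition $v_0|_{\Gamma_0}=0$ is implicit there, since $v\in C_TH^1$ forces it. Taken literally, that theorem fails for two reasons, and our formulation corrects both.

**The density.** The last bound in (2) is listed in [GWW] only for horizontal derivatives. It is used there for all conormal derivatives, in the estimate of $I_{22}$ in §3.3. It cannot simply be dropped. Take $\rho=\min(\frac12,1-x_3)$ and $v_0=\xi_0=0$. If $v,\xi\in C_TH^{12}_{\rm loc}$, integrating the third component of (1) in time shows that $(\rho^2)'\int_0^t\mathbf P(F)_{33}$ is continuous in $\Omega$. Since $\mathbf P(I)_{33}=-1$, this contradicts the jump of $(\rho^2)'$.

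**The bottom.** The norms of [GWW] use $\rho^k\partial_3^k$ in place of $Z_3^k$. When $d=\varphi$, as in their Remark 1.2, these norms are equivalent to ours, because $\varphi^{k+1}\partial_3^{k+1}=(Z_3-k\varphi')\varphi^k\partial_3^k$. Our theorem then gives their conclusion verbatim.

When $d=1-x_3$, their norms also contain the full $H^{12}$ norm near $\Gamma_0$. This cannot be propagated without compatibility conditions. For $\rho=1-x_3$ and $v_0=\xi_0=0$, it would make $v_t$ continuous up to $\{0\}\times\Gamma_0$. But (1) gives $v_t(0)=2e_3$, whereas $v_t=0$ on $\Gamma_0$. In this case our theorem still covers all their initial data and gives every other assertion. The Appendix proves the remaining assertion for exactly those data for which it is true.

### Previous work and what is new

Liu and Yuan [LY] treated the heat-conducting problem in three dimensions, under compatibility conditions involving two time derivatives. The paper [GWW] avoids such conditions by using the conormal spaces of Masmoudi and Rousset [MR]. Recent work such as [CZZ] concerns degenerate viscosities in spherical symmetry. I know of no proof of the theorem of [GWW] other than the original one.

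That proof has eighteen lemmas and propositions. It uses weighted interpolation, three levels of nonlinear energy estimates with a small parameter, and a bootstrap. It then needs a Galerkin scheme with time-dependent coefficients, an iteration that contracts only in a low norm, and a compactness argument.

The proof below replaces this with four lemmas, built on three observations.

* The norm of $\mathcal F_\kappa$ amounts to a Banach algebra norm on $\nabla\xi$. This handles all nonlinear functions of $F$ at once.
* The error in freezing the coefficients, $\mathbf B(F(t))-\mathbf B(F(0))$, is $O(t^{1/2})$. The linear equation controls $t^{1/2}\nabla v_t$ for any $v_0\in V$. So the forcing has a full time derivative in $L^2$, and the contraction closes in the top norm.
* Differentiating along the conormal fields of the mass coordinate produces no commutator with $\rho\partial_t$.

The proof also gives the wider ranges of $N$ and $\kappa$, the larger uniqueness class, and continuous dependence in the top norm. The difference estimate written out in [GWW] is in the energy norm.

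Several ingredients are borrowed. Contraction in Lagrangian coordinates is standard without vacuum; see Danchin [Dan]. Time weights go back to Hoff [H], and they were used to remove compatibility conditions in [L, GLLZ]. Recovering a normal derivative from $\rho^{1/2}v_t$ is an idea of [GWW].

### Standard facts used

**Moser's inequalities** [T, Ch. 13, §3]. On a unit slab, for $|\beta|+|\gamma|\le k$,
$$\|\partial^\beta f\,\partial^\gamma g\|_{L^2}\lesssim\|f\|_\infty\|g\|_{H^k}+\|f\|_{H^k}\|g\|_\infty .$$
Also $\|1/f\|_{H^k}\le C(1+\|f\|_{H^k})$, where $C$ depends on $\|f\|_\infty$ and $\|1/f\|_\infty$.

**Korn's inequality** [Dain, Theorem 1.1]. On a bounded Lipschitz domain in $\mathbb R^3$,
$$\|u\|_{H^1}\lesssim\|u\|_{L^2}+\|\nabla u+\nabla u^T-\tfrac23(\operatorname{div}u)I\|_{L^2}.$$

**Lions' theorem** [LM, Ch. 3]. Let $V\subset H\subset V^*$ be a Gelfand triple, and let $A:V\to V^*$ be bounded with $\langle Au,u\rangle+\|u\|_H^2\gtrsim\|u\|_V^2$. For $u_0\in H$ and $g\in L^2_TV^*$, the problem $u_t+Au=g$, $u(0)=u_0$ has a unique solution in $L^2_TV$. It belongs to $C_TH$, and $\|u\|_{C_TH}+\|u\|_{L^2_TV}\lesssim\|u_0\|_H+\|g\|_{L^2_TV^*}$ uniformly for $T\le1$.

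## 2. A Banach algebra

Put $\omega=d^{-1/2+\kappa}$. We use only that
$$\omega\in L^2(0,1),\qquad 1\le\omega\lesssim\rho^{-1/2}.$$
For $\theta\in\{1,\omega\}$, let $\mathcal W^k_\theta$ be the space with norm $\|f\|_k+\|\theta\,\partial_3f\|$. Set $\mathcal W=\mathcal W^N_\omega$. By (2), $\rho^2\in\mathcal W$.

In the variable $s=\log\frac{x_3}{1-x_3}$ we have $Z_3=\partial_s$ and $dx_3=\varphi\,ds$. On the slabs $Q_j=\{j<s<j+1\}$, $j\in\mathbb Z$, the function $\varphi$ is uniformly comparable to constants $\varphi_j$. Hence $\|f\|_k^2\simeq\sum_j\varphi_j\|f\|^2_{H^k(Q_j)}$ and $\sum_j\varphi_j<\infty$. Summing Moser's inequality over the slabs gives
$$\|Z^\beta f\,Z^\gamma g\|\lesssim\|f\|_\infty\|g\|_k+\|f\|_k\|g\|_\infty\qquad(|\beta|+|\gamma|\le k). \tag{4}$$

**Lemma 1.**

(a) *$\|f\|_{C(\overline\Omega)}+\|\omega\nabla_hf\|\lesssim\|f\|_{\mathcal W^3_1}$.*

(b) *$\|Z^\alpha f\|_\infty\lesssim\|f\|_{\mathcal W^9_1}$ for $|\alpha|\le3$.*

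(c) *For $k\ge3$, $\mathcal W^k_\theta$ is a Banach algebra, in which every element without zeros on $\overline\Omega$ is invertible.*

*Proof.* The horizontal Fourier coefficients $f_n(x_3)$, $n\in\mathbb Z^2$, satisfy $\sup|f_n|^2\le\|f_n\|_{L^2}^2+2\|f_n\|_{L^2}\|f_n'\|_{L^2}$. Therefore
$$\sum_n\langle n\rangle^k\sup|f_n|^2\lesssim\|f\|^2_{\mathcal W^k_1}.$$
Since $\sum\langle n\rangle^{-3}<\infty$ and $\omega\in L^2(0,1)$, the case $k=3$ gives (a). The case $k=9$ gives (b) when $\alpha_3=0$.

For the remaining derivatives put $g=Z_3f$. Then $\|g\|_{L^2(Q_j)}\lesssim\varphi_j^{1/2}\|\partial_3f\|$ and $\|g\|_{H^8(Q_j)}\lesssim\varphi_j^{-1/2}\|f\|_9$. By Sobolev embedding and interpolation,
$$\|g\|^2_{W^{2,\infty}(Q_j)}\lesssim\|g\|^2_{H^4(Q_j)}\lesssim\|\partial_3f\|\,\|f\|_9$$
uniformly in $j$. This proves (b).

The algebra property follows from (a), (4) and the product rule for $\partial_3$. For $1/f$, sum the second Moser inequality over the slabs and use $\partial_3(1/f)=-f^{-2}\partial_3f$. ∎

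For a tensor $B$, define matrices $B_{ij}$ by $(B\nabla u)e_i=\sum_jB_{ij}\partial_ju$.

**Lemma 2.** *Let $B,G\in\mathcal W$, with $B_{33}$ invertible on $\overline\Omega$, and let $\Sigma=B\nabla u+G$. Then, whenever the right side is finite,*
$$\|\nabla u\|_{\mathcal W^3_\omega}\lesssim\|\nabla u\|_3+\|G\|_{\mathcal W}+\|\omega\operatorname{div}\Sigma\|.$$

*Proof.* Call the right side $K$. By Lemma 1(b), $\|\Sigma\|_3\lesssim K$. We have
$$\partial_3\Sigma e_3=\operatorname{div}\Sigma-\sum_{j\le2}\partial_j\Sigma e_j,\qquad \partial_3\nabla_hu=\nabla_h\partial_3u,\qquad \partial_3u=B_{33}^{-1}\Big(\Sigma e_3-Ge_3-\sum_{j\le2}B_{3j}\partial_ju\Big).$$
The first two identities estimate $\Sigma e_3$ and $\nabla_hu$ in the algebra $\mathcal W^3_\theta$. The third then gives
$$\|\nabla u\|_{\mathcal W^3_\theta}\lesssim K+\|\theta\nabla_h\Sigma\|+\|\theta\nabla_h\nabla u\|.$$
For $\theta=1$ the last two terms are $O(K)$, so $\nabla u$ and $\Sigma$ are $O(K)$ in $\mathcal W^3_1$. By Lemma 1(a), the last two terms are then $O(K)$ for $\theta=\omega$ too. ∎

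Taking $\Sigma=\nabla\xi$, and using Lemma 1(a) for the reverse inequality, we obtain
$$\|\xi\|_{\mathcal F_\kappa}\simeq\|\xi\|+\|\nabla\xi\|_{\mathcal W}. \tag{5}$$
In particular $\mathcal F_\kappa\subset C^1(\overline\Omega)$.

The entries of $\mathbf B(F)$ and $\mathbf P(F)$ are polynomials in $F$ and $1/\det F$. By Lemma 1(c), they are smooth maps from the open set $\{F\in\mathcal W:\min\det F>0\}$ into $\mathcal W$.

## 3. The linear problem

Let $F_0\in\mathcal W$ with $\min\det F_0>0$, and put $B=\mathbf B(F_0)$. The matrix $B_{33}$ is positive definite, since for $n=F_0^{-T}e_3$ and $y\in\mathbb R^3$,
$$B_{33}y\cdot y=(\det F_0)\big(\mu|y|^2|n|^2+(\mu+\lambda)(y\cdot n)^2\big).$$

Identify $H$ with its dual. Define $\operatorname{Div}:L^2\to V^*$ by $\langle\operatorname{Div}G,\phi\rangle=-\int G:\nabla\phi$, and put $Au=-\operatorname{Div}(B\nabla u)$. The form
$$\langle Au,\phi\rangle=\int_\Omega\mathbb S(\nabla u\,F_0^{-1}):(\nabla\phi\,F_0^{-1})\,\det F_0$$
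is symmetric and nonnegative.

It also satisfies $\|u\|_V^2\lesssim\langle Au,u\rangle+\|u\|^2$. For constant $F_0$, this is Korn's inequality after a linear change of variables. For continuous $F_0$, it follows by freezing the coefficients on a fine partition of unity. Since $V\subset L^2$ is compact and $L^2\subset H$ is injective, $\|u\|\le\varepsilon\|u\|_V+C_\varepsilon\|u\|_H$. Thus
$$\|u\|_V^2\simeq\langle Au,u\rangle+\|u\|_H^2. \tag{6}$$

Let $\mathcal O\subset\mathcal W$ be a ball centred at the matrix $I+\nabla\xi_0$ of the Theorem. Choose its radius $2r$ so small that, on $\mathcal O$:

* $\sigma_0\le\det F\le4\sigma_0$;
* $\mathbf B$, $\mathbf P$ and their first two derivatives are bounded;
* the constants in (6) and Lemma 2 are uniform.

From now on, constants are independent of $F_0\in\mathcal O$ and of $T\le1$.

We say that $u$ *has data* $(u_0,G)$ if $u\in L^2_TV$ and
$$u_t=\operatorname{Div}(B\nabla u+G),\qquad u(0)=u_0. \tag{7}$$
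This is (3) with stress $\Sigma=B\nabla u+G$. Lions' theorem gives a unique such $u$, and
$$\|u\|_{C_TH}+\|u\|_{L^2_TV}\lesssim\|u_0\|_H+\|G\|_{L^2_TL^2}. \tag{8}$$

### Regularity in time

Put $[u]=\|u\|_{C_TV}+\|u_t\|_{L^2_TH}+\|t^{1/2}u_t\|_{L^2_TV}$.

**Lemma 3.** *If $u_0\in V$ and $G\in H^1(0,T;L^2)$, then*
$$[u]\lesssim\|u_0\|_V+\|G(0)\|+T^{1/2}\|G_t\|_{L^2_TL^2}.$$
*For fixed $(u_0,G)$, the solution depends continuously on $F_0$ in the norm $[\,\cdot\,]$.*

*Proof.* Let $f=\operatorname{Div}(B\nabla u_0+G(0))\in V^*$, and let $w$ have data $(0,G_t)$. Substitution in (7) shows that
$$u(t)=u_0+\int_0^t\big(e^{-sA}f+w(s)\big)\,ds. \tag{9}$$
By (8), $[\int_0^tw]\lesssim T^{1/2}\|G_t\|_{L^2_TL^2}$.

By (6), $A$ has an orthonormal eigenbasis in $H$ with eigenvalues $\nu\ge0$. In this basis the squared norms of $V$ and $V^*$ have weights $1+\nu$ and $(1+\nu)^{-1}$. The elementary inequality
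$$(1+\nu)\Big(\int_0^1e^{-\nu t}dt\Big)^2+\int_0^1\big(1+t(1+\nu)\big)e^{-2\nu t}dt\lesssim\frac1{1+\nu}$$
therefore gives $[\int_0^te^{-sA}f\,ds]\lesssim\|f\|_{V^*}$. This proves the estimate.

Now let $F_{0,n}\to F_0$, so that $B_n\to B$ uniformly and $f_n\to f$ in $V^*$. Choose $\tilde f\in H$ with $\|f-\tilde f\|_{V^*}\le\varepsilon$. For large $n$, replacing both $f_n$ and $f$ by $\tilde f$ in (9) changes $u_n$ and $u$ by $O(\varepsilon)$ in $[\,\cdot\,]$. The new integrands $z_n$ and $z$ have the same data $(\tilde f,G_t)$, for the coefficients $B_n$ and $B$ respectively. So $z_n-z$ has data $(0,(B_n-B)\nabla z)$ for $B_n$, and it tends to zero in $L^2_TV$ by (8). Hence $\limsup[u_n-u]\lesssim\varepsilon$. ∎

### Regularity in space

**Lemma 4.** *If $u$ has data $(u_0,G)$ and the right side below is finite, then*
$$\|u\|_{C_TX^N_{1/2}}+\|\nabla u\|_{L^2_T\mathcal W}\lesssim K:=\|u_0\|_{X^N_{1/2}}+\|G\|_{L^2_T\mathcal W}+\|u_t\|_{L^2_TH}.$$

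*Proof.* Let $\mathcal S$ be the algebra of functions $c$ such that $Z^\alpha c$ is bounded for every $\alpha$. A *combination* means a finite linear combination with coefficients in $\mathcal S$.

**Step 1: the vector fields.** Let $M=\int_0^1\rho\,dx_3$, and let $m=M^{-1}\int_0^{x_3}\rho$ be the mass coordinate. The conormal fields of the coordinates $(x_1,x_2,m)$ are
$$Y_j=Z_j-\frac{M\,\partial_jm}{\varphi\rho}\,Z_3\quad(j=1,2),\qquad Y_3=\frac{M\,m(1-m)}{\varphi\rho}\,Z_3 .$$
By (2), $m(1-m)\simeq\varphi\rho$. Also $|Z^\alpha m|\lesssim\varphi\rho$ for $\alpha\ne0$. Indeed, $Z_3m=\varphi\rho/M$, and purely horizontal derivatives of $m$ are $O(\min(m,1-m))$.

So the three fractions lie in $\mathcal S$, and the last is bounded below. Thus the $Y_j$ and the $Z_j$ are combinations of each other. Since $\partial_3(c\varphi)=Z_3c+c\varphi'$, we also have $\nabla Y_j\in\mathcal S$. In particular, each $Y_j$ is Lipschitz and tangent to $\partial\Omega$.

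From $\partial_3m=\rho/M$, the functions $b_j=\rho^{-1}\operatorname{div}(\rho Y_j)$ are
$$b_1=\partial_1M/M,\qquad b_2=\partial_2M/M,\qquad b_3=1-2m.$$
Hence $b_j,\nabla b_j\in\mathcal S$. Put $D_j=Y_j+b_j$.

**Step 2: one derivative.** Drop the index $j$. We claim that if $u$ has data $(u_0,G)$ with $Yu_0\in H$ and $YG\in L^2_TL^2$, then $Du$ has data $(Du_0,G')$, where
$$G'=YG+(YB)\nabla u+\Sigma\big((\operatorname{div}Y)I-(\nabla Y)^T\big)-B\big(\nabla u\,\nabla Y+\nabla(bu)\big). \tag{10}$$

We use Nirenberg's difference quotients along the flow $\Phi_\varepsilon$ of $Y$. This flow is bi-Lipschitz, preserves each face, and has $\nabla\Phi_\varepsilon=I+O(\varepsilon)$. By Liouville's formula,
$$q_\varepsilon:=\frac{\rho\circ\Phi_\varepsilon}{\rho}\det\nabla\Phi_\varepsilon=\exp\int_0^\varepsilon b\circ\Phi_\tau\,d\tau=1+O(\varepsilon)\quad\text{in }W^{1,\infty}.$$
Set $u^\varepsilon=q_\varepsilon\,u\circ\Phi_\varepsilon$ and $\Sigma^\varepsilon=(\Sigma\circ\Phi_\varepsilon)\operatorname{cof}\nabla\Phi_\varepsilon$. Testing (7) with $\phi\circ\Phi_{-\varepsilon}$ and changing variables gives $u^\varepsilon_t=\operatorname{Div}\Sigma^\varepsilon$.

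Since $YB\in L^\infty$, $YG\in L^2_TL^2$ and $Yu_0\in H$,
$$\Sigma^\varepsilon=B\nabla u^\varepsilon+G+O(\varepsilon)\ \text{ in }L^2_TL^2,\qquad u^\varepsilon(0)=u_0+O(\varepsilon)\ \text{ in }H.$$
By (8), $(u^\varepsilon-u)/\varepsilon$ is bounded in $L^2_TV$. Hence $(\Sigma^\varepsilon-\Sigma)/\varepsilon$ is bounded in $L^2_TL^2$. These quotients converge weakly to their distributional limits,
$$Du\qquad\text{and}\qquad Y\Sigma+\Sigma\big((\operatorname{div}Y)I-(\nabla Y)^T\big)=B\nabla Du+G'.$$
The initial values converge weakly in $H$ to $Du_0$. Passing to the limit in (3) proves the claim.

**Step 3: induction.** Put $U=(u,\nabla u)$. Let $\mathcal R_k$ be the set of combinations of entries of
$$Z^\beta G\quad(|\beta|\le k),\qquad Z^\beta B\otimes Z^\gamma U\quad(|\beta|+|\gamma|\le k,\ |\gamma|<k).$$
Write $D^k$ for any product of $k$ of the $D_j$, and $Y^k$ for the corresponding product of the $Y_j$. We prove the following for $k=0,\dots,N$:

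> $(I_k)$ Each $D^ku$ has data $(D^ku_0,G^{(k)})$ with $G^{(k)}\in\mathcal R_k$, and $\|u\|_{C_TX^k_{1/2}}+\|U\|_{L^2_TX^k}\lesssim K$.

Statement $(I_0)$ is (8). Assume the statements of order less than $k$.

We first show that each generator of $\mathcal R_k$ is $O(K)$ in $L^2_TL^2$. For $k\le3$ this follows from Lemma 1(b). For $k\ge4$ we already have $(I_3)$. Since $|\omega\operatorname{div}\Sigma|=\omega\rho|u_t|\lesssim\rho^{1/2}|u_t|$, Lemma 2 gives
$$\|\nabla u\|_{L^2_T\mathcal W^3_\omega}\lesssim K. \tag{11}$$
Thus $\|U\|_{L^2_TL^\infty}\lesssim K$, by Lemma 1(a) and $u|_{\Gamma_0}=0$. The terms with $\beta=0$ need only $B\in L^\infty$. For $\beta\neq0$, apply (4) at order $k-1$ to $ZB$ and $U$:
$$\|Z^\beta B\otimes Z^\gamma U\|\lesssim\|ZB\|_\infty\|U\|_{k-1}+\|B\|_k\|U\|_\infty .$$
This is $O(K)$ in $L^2(0,T)$, as required.

As $YG^{(k-1)}\in\mathcal R_k$, Step 2 applies to $D^{k-1}u$, and (10) shows that $G^{(k)}\in\mathcal R_k$. By (8), $D^ku$ is $O(K)$ in $C_TH\cap L^2_TV$. The differences $D^ku-Y^ku$ and $\nabla D^ku-Y^k\nabla u$ are combinations of $Z^\gamma u$ and of $Z^\gamma U$ respectively, with $|\gamma|<k$. Together with Step 1, this proves $(I_k)$.

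The lemma follows from $(I_N)$ and (11). ∎

### The linear solution map

Let $E$ be the Banach space with the first norm below. We measure forcing terms in the second:
$$\|u\|_E=[u]+\|u\|_{C_TX^N_{1/2}}+\|\nabla u\|_{L^2_T\mathcal W},\qquad \|G\|_*=\|G\|_{L^2_T\mathcal W}+\|G(0)\|+T^{1/2}\|G_t\|_{L^2_TL^2}.$$
By Lemmas 3 and 4, the solution $u=\mathcal L(F_0,u_0,G)$ of (7) satisfies
$$\|\mathcal L(F_0,u_0,G)\|_E\le C_0\big(\|u_0\|_{X^N_{1/2}\cap V}+\|G\|_*\big). \tag{12}$$

Moreover, $\mathcal L$ is jointly continuous. By (12) and linearity, it suffices to let $F_{0,n}\to F_0$ with $(u_0,G)$ fixed. Lemma 3 gives $[u_n-u]\to0$. The difference $u_n-u$ has data $(0,(B_n-B)\nabla u)$ for $B_n$, and this forcing tends to zero in $L^2_T\mathcal W$. Lemma 4 then gives $\|u_n-u\|_E\to0$.

## 4. Proof of the Theorem

Let the data range over a bounded neighbourhood of the given data, small enough that $F_0=I+\nabla\xi_0$ stays within distance $r$ of the centre of $\mathcal O$. This is possible by (5).

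For $v\in E$ with $\|v\|_E\le R$, put $F=F_0+\int_0^t\nabla v$. If $T^{1/2}R<r$, then $F(t)\in\mathcal O$. Define
$$\mathcal N(v,F_0)=\big(\mathbf B(F)-\mathbf B(F_0)\big)\nabla v+\rho^2\big(\mathbf P(F)-\mathbf P(F_0)\big).$$
System (1), including its boundary conditions, is the fixed point equation
$$v=\Psi(v):=\mathcal L\big(F_0,\ v_0,\ \rho^2\mathbf P(F_0)+\mathcal N(v,F_0)\big).$$

**The nonlinear estimate.** Let $a\in H^1(0,T;\mathcal W)$ with $a(0)=0$. Then $\|a(t)\|_{\mathcal W}\le t^{1/2}\|a_t\|_{L^2_T\mathcal W}$. Since $\mathcal W$ is an algebra contained in $L^\infty$,
$$\|a\nabla v\|_{L^2_T\mathcal W}\lesssim T^{1/2}\|a_t\|_{L^2_T\mathcal W}\|\nabla v\|_{L^2_T\mathcal W},$$
$$\|(a\nabla v)_t\|_{L^2_TL^2}\lesssim\|a_t\|_{L^2_T\mathcal W}\big(\|\nabla v\|_{C_TL^2}+\|t^{1/2}\nabla v_t\|_{L^2_TL^2}\big).$$
Also $a\nabla v$ vanishes at $t=0$. Therefore
$$\|a\nabla v\|_*\lesssim T^{1/2}\|a_t\|_{L^2_T\mathcal W}\|v\|_E,\qquad \|a\|_*\lesssim T^{1/2}\|a_t\|_{L^2_T\mathcal W}.$$

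Apply this to $a=\mathbf B(F)-\mathbf B(F_0)$, to $a=\rho^2(\mathbf P(F)-\mathbf P(F_0))$, and to differences of such terms. Their time derivatives are $\mathbf B'(F)[\nabla v]$ and $\rho^2\mathbf P'(F)[\nabla v]$. By the choice of $\mathcal O$, these are bounded Lipschitz functions of $(v,F_0)$ with values in $L^2_T\mathcal W$. Hence
$$\|\mathcal N(v,F_0)-\mathcal N(\tilde v,\tilde F_0)\|_*\le C_RT^{1/2}\big(\|v-\tilde v\|_E+\|F_0-\tilde F_0\|_{\mathcal W}\big). \tag{13}$$

**Existence.** Since $\mathcal N(0,F_0)=0$, estimate (12) lets us fix $R$ so that $\|\Psi(0)\|_E\le R/2$ for all our data and all $T\le1$. Then choose $T$ with $T^{1/2}R<r$ and $C_0C_RT^{1/2}\le\frac12$. By (12) and (13), $\Psi$ is a $\frac12$-contraction of the closed ball of radius $R$ in $E$.

Let $v$ be its fixed point, and let $\xi=\xi_0+\int_0^tv$. The bounds in part 1 follow from $\|v\|_E\le R$, from (5), and from $F(t)\in\mathcal O$. Since $\Sigma\in L^2_T\mathcal W\subset L^2_TH^1$, the equations hold almost everywhere and the boundary conditions hold as traces.

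**Continuous dependence.** Take a convergent sequence of data, with maps $\Psi_n$ and fixed points $v_n$. Then
$$\|v_n-v\|_E\le\tfrac12\|v_n-v\|_E+\|\Psi_n(v)-\Psi(v)\|_E .$$
The last term tends to zero by (13) and the continuity of $\mathcal L$. So $v_n\to v$ in $E$, and $\xi_n\to\xi$ in $C_T\mathcal F_\kappa$ by (5).

**Uniqueness.** Let $(\tilde v,\tilde\xi)$ be a weak solution with the same data and with $\tilde F\in C_TL^\infty$. Let $[0,t_0]$ be the largest interval on which $\tilde\xi=\xi$, and suppose $t_0<T$. On $I=(t_0,t_0+\tau)$, the difference $w=\tilde v-v$ solves (7) with $B=\mathbf B(F(t_0))$, zero initial value, and forcing
$$\big(\mathbf B(\tilde F)-B\big)\nabla w+\big(\mathbf B(\tilde F)-\mathbf B(F)\big)\nabla v+\rho^2\big(\mathbf P(\tilde F)-\mathbf P(F)\big).$$
On $I$ we have $\|\tilde F-F\|\le\tau^{1/2}\|w\|_{L^2(I;V)}$. For small $\tau$, (8) therefore gives
$$\|w\|_{L^2(I;V)}\lesssim\Big(\sup_I\|\tilde F-F(t_0)\|_\infty+\tau^{1/2}\big(1+\|\nabla v\|_{L^2_TL^\infty}\big)\Big)\|w\|_{L^2(I;V)}.$$
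The bracket tends to zero with $\tau$. So $w=0$ on $I$ for small $\tau$, a contradiction. ∎

If $x+\xi_0$ embeds $\overline\Omega$, then so does the $C^1$-close map $x+\xi(t)$ for small $t$. The solution then transfers to Eulerian coordinates.

## Appendix. Full regularity at a non-vacuum bottom

This appendix is not used above. It settles the one printed assertion that fails for general data, and it involves no vacuum.

Let $d=1-x_3$ and $N=12$. Here $H^k$ means $H^k(\Omega_b)$, where $\Omega_b=\mathbb T^2\times(0,\frac12)$. Assume $\rho\in C^\infty(\overline{\Omega_b})$, which is what the last bound in (2) says for the fields of [GWW]. Their $X^{12}$ and $X^{12}_{1/2}$ norms are equivalent to ours plus the $H^{12}$ norm.

For $v_0,F_0\in H^{12}$, let $v_j\in H^{12-2j}$, $j\le6$, be the value of $\partial_t^jv(0)$ computed formally from (1).

**Proposition.** *For such data, the solution lies in $C_TH^{12}\cap L^2_TH^{13}$ for some $T>0$ if and only if $v_j|_{\Gamma_0}=0$ for $j\le5$. On the set of data satisfying this condition, $T$ is locally uniform and the dependence is continuous in these norms too.*

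*Proof.* If $v\in C_TH^{12}$, then (1) gives $\partial_t^jv\in C_TH^{12-2j}$ inductively. Taking traces on $\Gamma_0$ shows that the condition is necessary. For sufficiency we add one norm to the contraction.

*The extra norm.* Count $\partial_t$ as two derivatives. Let $\mathcal H$ be the space of functions on $(0,T)\times\Omega_b$ whose derivatives of order at most 12 lie in $L^2_TL^2$, and whose derivatives of order at most 11 lie in $C_TL^2$. Call $(\partial_t^jf(0))_{j\le5}\in\prod H^{11-2j}$ the *jet* of $f$. By the trace theorem [LM, Ch. 1, §3], jets have a bounded linear lifting. Also, the $C_TL^2$ norms are controlled by the $L^2_TL^2$ norms and the jet, uniformly in $T$.

Derivatives of order at most 9 are bounded. By the Leibniz and chain rules, $\mathcal H$ is therefore an algebra on which smooth functions act as locally Lipschitz maps, uniformly in $T$. If $f(0)=0$ and $g$ has zero jet, then
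$$\|fg\|_{\mathcal H}\lesssim T^{1/2}\|f\|_{\mathcal H}\|g\|_{\mathcal H},\qquad \Big\|\int_0^tg\Big\|_{\mathcal H}\le T\|g\|_{\mathcal H}. \tag{14}$$
For the first bound, note that $fg$ has zero jet. Each Leibniz term is either bounded in $C_TL^2$, or has an undifferentiated factor, which is $O(T)$ in $L^\infty$. For the second bound, the derivatives commute with the integral.

*The linear estimate.* Let $u\in E$ have data $(u_0,G)$ with $u_0\in H^{12}$ and $G\in\mathcal H$. Define $u_{j+1}=\rho^{-1}\operatorname{div}(B\nabla u_j+\partial_t^jG(0))$, and suppose $u_j|_{\Gamma_0}=0$ for $j\le5$. We claim that $\nabla u$ has jet $(\nabla u_j)$ and
$$\|\nabla u\|_{\mathcal H}\lesssim\|u\|_E+\|u_0\|_{H^{12}}+\|G\|_{\mathcal H}. \tag{15}$$

On $\{\frac18<x_3<\frac12\}$ we have $u\in L^2_TH^{13}$, and the equation gives $\partial_t^ju\in L^2_TH^{13-2j}$ there for $j\le6$. Take a smooth $\chi(x_3)$ equal to 1 for $x_3\le\frac14$ and to 0 for $x_3\ge\frac38$. Then $w=\chi u$ has data $(\chi u_0,\tilde G)$, where
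$$\tilde G=\chi G-B(u\otimes\nabla\chi)+\Big(\int_{x_3}^1\chi'\,\Sigma e_3\Big)\otimes e_3\in\mathcal H .$$
Since $\chi u_j\in V$ for $j\le5$ and $\chi u_6\in H$, six applications of (9) show that $\partial_t^jw$ has data $(\chi u_j,\partial_t^j\tilde G)$ for $j\le6$. So (8) bounds these derivatives in $L^2_TV$.

Now use regularity for the strongly elliptic Dirichlet problem:
$$\|z\|_{H^{k+1}}\lesssim\|\operatorname{div}(B\nabla z)\|_{H^{k-1}}+\|z\|_{H^1}\qquad(z\in H^1_0,\ 1\le k\le12).$$
The usual proof applies, because $\nabla B\in H^{11}$ multiplies $H^{k-1}$. Taking $z=\partial_t^jw$ for $j=5,\dots,0$ in turn bounds $\partial_t^jw$ in $L^2_TH^{13-2j}$. This proves (15).

*The contraction.* Compute the jet of $\mathcal N(v,F_0)$ formally from the $v_j$, extend it to $\Omega$, and lift it. Adding $\rho^2\mathbf P(F_0)$ gives a forcing $G^*$ that depends continuously on the data in the norm $\|\cdot\|_*+\|\cdot\|_{\mathcal H}$. Give the same norm to the space of functions $g$ with zero jet, and define
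$$\Theta(g)=\rho^2\mathbf P(F_0)+\mathcal N(u,F_0)-G^*,\qquad u=\mathcal L(F_0,v_0,G^*+g).$$
Here $u_j=v_j$. So (15) applies, $\Theta(g)$ has zero jet, and $\Theta(0)$ is bounded uniformly for small $T$. For two arguments,
$$\Theta(g)-\Theta(\tilde g)=\big(\mathbf B(F)-B\big)\nabla(u-\tilde u)+\big(\mathbf B(F)-\mathbf B(\tilde F)\big)\nabla\tilde u+\rho^2\big(\mathbf P(F)-\mathbf P(\tilde F)\big),$$
where $\nabla(u-\tilde u)$ has zero jet and $F-\tilde F=\int_0^t\nabla(u-\tilde u)$. By (12)–(15), $\Theta$ has Lipschitz constant $O(T^{1/2})$ on any fixed ball. As in §4, it has a fixed point for small $T$. The corresponding $u$ solves (1), so $u=v$ and $\nabla v\in\mathcal H$.

For fixed $g$, the function $u$ depends continuously on the data in $E$. Applying (15) to differences shows that $\nabla u$ does so in $\mathcal H$. Continuity of the fixed point follows as in §4. ∎

## References

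[CZZ] G.-Q. G. Chen, J. Zhang, S. Zhu, *Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier–Stokes equations with large data of spherical symmetry*, arXiv:2601.06620.

[Dain] S. Dain, *Generalized Korn's inequality and conformal Killing vectors*, Calc. Var. PDE 25 (2006); arXiv:gr-qc/0505022.

[Dan] R. Danchin, *A Lagrangian approach for the compressible Navier–Stokes equations*, Ann. Inst. Fourier 64 (2014); arXiv:1201.6203.

[GLLZ] H. Gong, J. Li, X.-G. Liu, X. Zhang, *Local well-posedness of isentropic compressible Navier–Stokes equations with vacuum*, arXiv:1905.07851.

[GWW] G. Gui, C. Wang, Y. Wang, *Local well-posedness of the vacuum free boundary of 3-D compressible Navier–Stokes equations*, Calc. Var. PDE 58 (2019). Statements and numbering refer to arXiv:1905.09456.

[H] D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995).

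[L] J. Li, *Local existence and uniqueness of strong solutions to the Navier–Stokes equations with nonnegative density*, arXiv:1605.01782.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[LY] X. Liu, Y. Yuan, *Local existence and uniqueness of strong solutions to the free boundary problem of the full compressible Navier–Stokes equations in three dimensions*, SIAM J. Math. Anal. 51 (2019); arXiv:1802.00127.

[MR] N. Masmoudi, F. Rousset, *Uniform regularity for the Navier–Stokes equation with Navier boundary condition*, Arch. Ration. Mech. Anal. 203 (2012).

[T] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer, 1996.
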